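# Almost all matroids have unimodal $h^*$-vectors, and all large hypersimplices are real-rooted

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Loera, Haws and Köppe conjectured that the $h^*$-vector of every matroid base polytope is unimodal. We prove this for asymptotically almost all matroids. The main step is that the $h^*$-polynomial of the hypersimplex $\Delta_{k,n}$ is real-rooted for every $k$ once $n$ exceeds an absolute constant. The same holds for all sparse paving matroids.

## 1. Introduction

The base polytope $P(M)$ of a matroid $M$ is the convex hull of the indicator vectors of its bases. Its $h^*$-polynomial $h_M$ is defined by
$$\sum_{t\ge0}|tP(M)\cap\mathbb Z^n|\,x^t=\frac{h_M(x)}{(1-x)^{\dim P(M)+1}}.$$
The uniform matroid gives the hypersimplex $\Delta_{k,n}=\{x\in[0,1]^n:\sum x_i=k\}$. A matroid of rank $k$ is *sparse paving* if every $k$-set is a basis or a circuit-hyperplane.

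De Loera, Haws and Köppe [4] conjectured that $h_M$ is always unimodal. Ferroni [5] conjectured that it is real-rooted.

**Previous results.** Even for hypersimplices, both statements have remained open.

- Rank-two hypersimplices are unimodal [4], and rank-two sparse paving matroids are real-rooted [6, Theorem 1.3].
- Ferroni [5] checked real-rootedness of $\Delta_{k,n}$ by computer for $n\le200$.
- Adiprasito and Zhang [1] proved real-rootedness of $\Delta_{k,n}$ for $k=3$, and for each *fixed* $k$ when $n$ is large in terms of $k$ (see the account in [8]).
- Minimal matroids [5] and wheels and whirls [3] are real-rooted.
- Fu [8] proved unimodality for all matroids of rank or corank two, and disproved real-rootedness for general matroids.

Unimodality does not follow from the integer decomposition property alone [15].

**New results.**

**Theorem A.** *There is an absolute constant $n_0$ such that $h_M$ is real-rooted for every sparse paving matroid $M$, of any rank, on $n\ge n_0$ elements. In particular, all but finitely many hypersimplices have real-rooted $h^*$-polynomials.*

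It is only conjectured that almost all matroids are sparse paving. The next theorem does not need that conjecture.

**Theorem B.** *Let $n$ be sufficiently large. Let $M$ be a matroid of rank $k$ on $n$ elements with $|k-n/2|\le\sqrt n$, in which at most a fraction $n^{-0.9}$ of the $k$-sets are nonbases. Then the coefficients of $h_M$ are positive and strictly log-concave.*

Pendavingh and van der Pol proved that a fraction $1-o(1)$ of the matroids on $\{1,\dots,n\}$ have $|k-n/2|\le\sqrt n$ [12] and a nonbasis fraction $O(\log^3n/n)$ [13]. This gives the following.

**Corollary C.** *The De Loera–Haws–Köppe unimodality conjecture holds for a fraction $1-o(1)$ of all matroids on $\{1,\dots,n\}$.*

We do not compute $n_0$, and our estimates do not reach down to $200$. So finitely many hypersimplices remain undecided, as does the conjecture for arbitrary matroids.

**Method.** We start from the interlacing of Veronese sections, due to Fisk [7], Jochemko [10] and P. B. Zhang [16]. We use it to bound from below the height of every oscillation of a Veronese series (Lemma 3). This makes real-rootedness stable when pieces are cut off a dilated simplex, and handles $k\le n/\log^2n$. A saddle-point estimate handles larger $k$. Theorem B follows from Theorem A and a hypercontractive bound on the part of $\Delta_{k,n}$ outside $P(M)$.

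## 2. Preliminaries

All implied constants, and the positive constants $c,C$, are absolute. All $o(1)$ terms are uniform as $n\to\infty$, and $n$ is always large.

Duality preserves $h_M$, and $h_M=1$ in rank at most one. So assume $2\le k\le n/2$, and put
$$l=n-k,\qquad \alpha=k/n,\qquad \lambda=n/k,\qquad m=\lceil\lambda\rceil,\qquad d=n-m.$$

Let $E(t)$ be the Ehrhart polynomial of $\Delta_{k,n}$ and $h$ its $h^*$-polynomial. For $t\ge1$, the number of relative interior lattice points of $t\Delta_{k,n}$ is $I(t)=(-1)^{n-1}E(-t)$. It is positive exactly when $t\ge m$. Thus $\deg h=d$, and $F(x)=h(x)/(1-x)^n$ satisfies
$$F(x)=\sum_{t\ge0}E(t)x^t\quad(|x|<1),\qquad F(x)=(-1)^n\sum_{t\ge m}I(t)x^{-t}\quad(|x|>1).\tag{1}$$

Inclusion–exclusion gives Katzman's formula [11]:
$$E(t)=\sum_{j=0}^{k-1}(-1)^j\binom nj\binom{(k-j)t-j+n-1}{n-1}.\tag{2}$$
Equivalently, $F$ is a signed sum of Veronese series:
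$$F=\sum_{j=0}^{k-1}(-1)^j\binom njV_j,\qquad V_j(x)=\frac1{k-j}\sum_{z^{k-j}=x}\frac{z^j}{(1-z)^n}.\tag{3}$$

Until Section 6, $M$ is sparse paving with $\nu$ circuit-hyperplanes. Such an $M$ is connected for $n\ge5$. Ferroni's relaxation formula [5, Section 5] gives
$$F_M(x):=\frac{h_M(x)}{(1-x)^n}=F(x)-\nu Q(x),\qquad Q(x)=\frac{x}{(1-x)^n}\sum_i\binom{k-1}i\binom{l-1}ix^i.$$
Each $(k-1)$-set lies in at most one circuit-hyperplane, so $\nu\le\binom n{k-1}/k=E(1)/(l+1)$. For $y>0$ it follows that
$$\nu|Q(-y)|\le n^{k-1}y(1+ny)^{k-1}(1+y)^{-n},\tag{4}$$
$$\nu|Q(-y)|\le4^n\min(1,y^{-l}),\tag{5}$$
$$\nu|Q(-y)|<\tfrac12E(1)y\qquad\text{if }y\le n^{-2}.\tag{6}$$

We have $h_M(0)=1$ and $\deg h_M\le d$. To prove Theorem A it therefore suffices to find
$$0<y_1\le\dots\le y_{d-1}\quad\text{with}\quad(-1)^jF_M(-y_j)>0.\tag{$*$}$$
Indeed, this gives $d-1$ real zeros, and nonreal zeros come in pairs.

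Finally, put $q(v)=v^2e^v/(e^v-1)^2=\big(\tfrac{v/2}{\sinh(v/2)}\big)^2$. This function is even, and it decreases from $1$ to $0$ on $[0,\infty)$.

## 3. Log-concavity of the lattice point counts

Let $G$ denote either $(E(t))_{t\ge0}$ or $(I(t))_{t\ge m}$.

**Lemma 1.** *(a) $G$ is log-concave and strictly increasing.*

*(b) If $k$ exceeds an absolute constant, $t\le k^{0.45}$, and $t$ is not the first index of $G$, then $G(t)^2\ge64\,G(t-1)G(t+1)$.*

*Proof.* Let $a(\tau)$ count the vectors in $\{0,\dots,\tau-1\}^n$ with sum $s=k\tau-b$, for $\tau\ge b/k$. Then $E(t)=a(t+1)$ with $b=k$, and $I(t)=a(t-1)$ with $b=l$.

(a) Both $a(\tau)^2$ and $a(\tau-1)a(\tau+1)$ count pairs $(x,x')$. Fix $u=x+x'$. In the first count, $x$ ranges over the central slice of a box with side lengths $\min(u_i,2\tau-2-u_i)$. In the second, $x$ ranges over some slice of a box whose sides are no longer. The central slice of a box is its largest, since products of symmetric unimodal polynomials are symmetric and unimodal. This proves log-concavity. An unbounded positive log-concave sequence is strictly increasing.

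(b) For real $\tau>b/k$, put $\kappa=(k\tau-b)/n$, so that $0<\kappa\le\alpha(\tau-1)\le(\tau-1)/2$. Define
$$\Phi(\tau,w)=\log\frac{1-e^{-\tau w}}{1-e^{-w}}+\kappa w,\qquad\phi(\tau)=\min_w\Phi(\tau,w).$$
We have $\Phi_{ww}=(q(w)-q(\tau w))/w^2>0$ and $\Phi_w(\tau,0)\le0<\Phi_w(\tau,\infty)$. So the minimizer $w$ is unique, nonnegative and smooth in $\tau$. Also $\phi\ge0$.

At the minimizer, write $v=\tau w$. Using $\Phi_w=0$ and $v-1+e^{-v}\le v^2/2$, we get
$$\Phi_{\tau\tau}=-\frac{q(v)}{\tau^2},\qquad \Phi_{\tau w}=\alpha-\frac{e^v(v-1+e^{-v})}{(e^v-1)^2}\ge\alpha-\frac{q(v)}2,$$
$$\Phi_{ww}=\kappa(1+\kappa)+\frac{\tau(1+2\kappa-\tau)}{e^v-1}\le\alpha\tau^2.$$
The same bounds hold if $w=0$, where $\alpha=1/2$ and $\Phi_{ww}=(\tau^2-1)/12$. Now $\phi''=\Phi_{\tau\tau}-\Phi_{\tau w}^2/\Phi_{ww}$. Treating $q(v)\ge\alpha$ and $q(v)<\alpha$ separately gives
$$n\phi''(\tau)\le-k/(4\tau^2).\tag{7}$$

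For integer $\tau$, let $X$ be a sum of $n$ independent variables on $\{0,\dots,\tau-1\}$ with weights proportional to $e^{-iw}$. Its distribution $(p_i)$ is log-concave with mean $s$, and $a(\tau)=e^{n\phi(\tau)}p_s$. By Markov's inequality, $p^*:=\max p_i\ge1/(4s)$.

We claim that $p_s\ge p^*/s^2$ when $s\ge2$. We may assume $p_s<p^*/e$. Then $\mathbb E(X-s)_+=\mathbb E(s-X)_+\ge p^*$. If the mode exceeds $s$, then $\mathbb E(s-X)_+\le s^2p_s$. Otherwise log-concavity gives $p_{s+i}\le p_se^{-i/s}$, so $\mathbb E(X-s)_+\le s^2p_s$. The claim follows.

In the range of (b) we have $k\le s\le k^2$, so $a(\tau)\ge e^{n\phi(\tau)}/(4k^6)$. Also $a(\tau\pm1)\le e^{n\phi(\tau\pm1)}$. If $\tau-1=b/k$, this holds with the right limit of $\phi$, because $a(b/k)=1$. By (7),
$$\frac{a(\tau)^2}{a(\tau-1)a(\tau+1)}\ge\frac1{16k^{12}}\exp\frac{k}{4(\tau+1)^2},$$
which exceeds $64$ for large $k$. ∎

The next lemma is a classical argument of Hutchinson [9].

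**Lemma 2.** *If $G(j)^2\ge16\,G(j-1)G(j+1)$ and $y=\sqrt{G(j-1)/G(j+1)}$, then*
$$(-1)^j\sum_tG(t)(-y)^t\ge\tfrac12\max_tG(t)y^t.$$

*Proof.* The terms with $t=j\pm1$ have at most a quarter of the modulus of the $j$th term. By log-concavity the moduli decrease away from $j$. Each alternating tail is therefore bounded by its first term. ∎

We will use the test points
$$y_t^-=\sqrt{E(t-1)/E(t+1)},\qquad y_t^+=\sqrt{I(t+1)/I(t-1)}.$$
The first sequence is nondecreasing and the second is nonincreasing.

## 4. Small rank: interlacing

Write $f(z)=\sum_{i=0}^{k-1}z^if^{\langle i\rangle}(z^k)$, and let $p(z)=(1+z+\dots+z^{k-1})^n$. Then $V_0=p^{\langle0\rangle}/(1-x)^n$ and $\deg p^{\langle0\rangle}=d$. We use two known results.

- **[10, Proposition 3.4].** The polynomials $p^{\langle k-1\rangle},\dots,p^{\langle0\rangle}$ have only negative zeros and form a strictly interlacing sequence.
- **[16, Corollary 3.1].** If $g$ has nonnegative coefficients and degree at most $k$, then $(gp)^{\langle k-1\rangle},\dots,(gp)^{\langle0\rangle}$ is an interlacing sequence.

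For an interlacing sequence $f_{k-1},\dots,f_0$, we have $(-1)^{j-1}f_i\ge0$ at the $j$th largest zero of $f_0$, for every $i\ge1$. If the interlacing is strict, the zeros are simple and these inequalities are strict.

Let $-\gamma_1>\dots>-\gamma_d$ be the zeros of $p^{\langle0\rangle}$. For $y>0$ put
$$\rho=y^{1/k},\qquad z_j=y^{1/(k-j)}e^{\pi\mathrm i/(k-j)}\quad(0\le j<k).$$

**Lemma 3.** *For each $1\le j\le d-1$ there is $y\in(\gamma_j,\gamma_{j+1})$ with*
$$(-1)^jV_0(-y)\ge\tfrac1k|1-z_0|^{-n}.$$

*Proof.* Put $w_i=\rho^ip^{\langle i\rangle}(-y)$. By strict interlacing, $w_0+w_{k-1}$ has opposite signs at $y=\gamma_j$ and $y=\gamma_{j+1}$. Fix a zero $y$ between them. There $w_0$ has sign $(-1)^j$.

For this value of $\rho$, take $g(z)=z/\rho+(z/\rho)^k$. Then
$$(gp)^{\langle0\rangle}(-y)=-w_{k-1}-w_0=0,\qquad\rho^i(gp)^{\langle i\rangle}(-y)=w_{i-1}-w_i\quad(i\ge1).$$
The sections of $gp$ interlace, so the differences $w_{i-1}-w_i$ all have the same weak sign. Hence $w_i$ moves monotonically from $w_0$ to $-w_0$, and $|w_i|\le|w_0|$. Therefore
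$$(1+y)^n|1-z_0|^{-n}=|p(z_0)|\le\sum_i|w_i|\le k|w_0|.$$
Since $V_0(-y)=w_0/(1+y)^n$, the lemma follows. ∎

**Lemma 4.** *There is an absolute $c_0>0$ with the following property. Let $k\ge3$, $\lambda\ge6$ and $y>0$. Put $r=\min(\rho,1)$ and*
$$\eta=n\,r^{k/(k-1)}(1+nr)\,e^{-c_0\lambda r}.$$
*If $\eta\le1/2$, then $|F_M(-y)-V_0(-y)|\le3\eta\,|1-z_0|^{-n}$.*

*Proof.* We first show that for $y\le1$,
$$|1-z_j|\ge|1-z_0|\,e^{c_0\rho j/k}\qquad(1\le j<k).\tag{8}$$
Let $\theta=\log(1/\rho)$ and $\psi(s)=\log|1-e^{-s(\theta+\pi\mathrm i/k)}|$, so that $\log|1-z_j|=\psi(k/(k-j))$. Put $a=s\theta$ and $b=s\pi/k$. For $b\le\pi/2$ we have $b\sin b\ge1-\cos b$, and always $a\le e^a/2$. Hence
$$s\psi'(s)=\frac{a(e^a-1)\cos b+be^a\sin b-a(1-\cos b)}{(e^a-1)^2+2e^a(1-\cos b)}\ge\min\Big(\frac{a\cos b}{e^a-1},\frac14\Big)\ge\frac{(1+a)e^{-a}\cos b}4.$$
So $\psi$ increases on $[1,k/2]$. Also $\psi(k)=2\psi(k/2)>0$.

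On $[1,5/4]$ we have $\psi'(s)\ge4c_0(1+\theta)e^{-s\theta}$, where $c_0=\cos(5\pi/12)/20$. Integrate from $1$ to $1+j/(4k)$ and use $1-e^{-u}\ge u/(1+u)$. This proves (8).

By (3), $|V_j(-y)|\le|z_j|^j|1-z_j|^{-n}$. Note that $|1-z_{k-1}|=1+y$. For $y\le1$, (8) and (4) now give
$$\binom nj|V_j(-y)|\le\eta^j|1-z_0|^{-n},\qquad\nu|Q(-y)|\le\eta^{k-1}|1-z_0|^{-n}.\tag{9}$$

For $y\ge1$, apply (8) to $1/y$. Since $l/(k-j)\ge\lambda/2$ and $\log\rho+1/\rho\ge1$,
$$\frac{|z_j|^j|1-z_j|^{-n}}{|1-z_0|^{-n}}\le\rho^{-jl/(k-j)}e^{-c_0\lambda j/\rho}\le\big(\rho^{-\lambda/4}e^{-c_0\lambda}\big)^j.$$
As $y\le\rho^{\lambda(k-1)/4}$, this gives (9) again. Summing (9) finishes the proof. ∎

### Proof of Theorem A when $\lambda\ge\log^2n$

The case $k=2$ is [6, Theorem 1.3], so let $k\ge3$. With $s=\lambda r$ we have
$$\eta=\lambda^{-1/(k-1)}ks^{k/(k-1)}(1+ks)e^{-c_0s}\le ks(1+ks)e^{-c_0s}.\tag{10}$$
By Lemma 4, at any point of Lemma 3 where $\eta<1/(3k)$, the function $F_M$ has the sign of $V_0$.

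Let $k_1$ be a large absolute constant. If $k<k_1$, then $\eta\to0$ uniformly in $y$ by (10). The points of Lemma 3 then satisfy $(*)$.

Now let $k\ge k_1$. Put $J=\lfloor k^{0.45}\rfloor$ and $\Lambda=\log^2k$, so that $\Lambda\le\min(\lambda,J-1)$. For $t\ge J-1$,
$$\Big(1+\frac\lambda{2t}\Big)^t\ge\Big(1+\frac\lambda{2\Lambda}\Big)^\Lambda\ge\frac\lambda{2\Lambda}\Big(\frac32\Big)^{\Lambda-1}\ge2n.\tag{11}$$

The coefficient $B(t)=\binom{kt+n-1}{n-1}$ of $V_0$ counts nonnegative integer vectors with sum $kt$. The fraction of them in which a given coordinate exceeds $t$ is at most $(kt/(kt+n-1))^{t+1}$. By (11) and a union bound, $B(t)/2\le E(t)\le B(t)$ for $t\ge J-1$. Lemma 1(b) then gives
$$B(J\pm1)\,(y_J^-)^{\pm1}\le B(J)/4.\tag{12}$$
Since $B$ is log-concave, the $J$th term of $V_0$ exceeds the sum of the moduli of all the others on $|x|=y_J^-$. By Rouché's theorem, $\gamma_{J+1}>y_J^-$.

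Next,
$$\Big(\frac t{t+\lambda}\Big)^k\le\frac{B(t)}{B(t+1)}\le\Big(1+\frac\lambda{2(t+1)}\Big)^{-k}.$$
Together with (11) and (12), this gives
$$\Big(\frac{J-1}{J-1+\lambda}\Big)^k\le y_J^-\le n^{-2}.$$

For $j\le J$ take $y_j=y_j^-$. Lemmas 1 and 2 and (6) give the required signs.

For $J<j\le d-1$ take the points of Lemma 3. They exceed $y_J^-$, so at each of them $s\ge\frac12\min(\lambda,J-1)\ge\frac12\log^2k$. By (10), $\eta<1/(3k)$ there. This proves $(*)$. ∎

## 5. Large rank

In this section $\lambda\le\log^2n$. The notation $\tilde O$ hides a fixed power of $\log n$.

**Lemma 5.** *There are real numbers $K\ge e^{-O(n\log\log n)}$, $\mu=\tilde O(1)$ and $\beta=\tilde O(n)$ such that, for all complex $u$ with $|u|\ge2n^{0.4}$,*
$$E(u-\mu)=Ku^{n-1}\exp\big(\beta/u^2+o(1)\big).$$

*Proof.* Let $|\tau|\ge n^{0.4}$, $\xi=1/\tau$ and $Y=n^{0.1}$. Put
$$f(v)=\alpha v+\log\frac{1-e^{-v}}v,\qquad T(v)=\sum_{j<k}(-1)^j\binom nje^{(k-j)v}.$$
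The function $e^{nf}$ is entire. From (2) and $\binom{a+n-1}{n-1}=\operatorname{Res}_{w=0}e^{aw}(1-e^{-w})^{-n}$, we get
$$\frac{E(\tau-1)}{\tau^{n-1}}=\frac1{2\pi\mathrm i}\oint_{|v|=Y}T(v)\,v^{-n}e^{-nf(\xi v)}\,dv.\tag{13}$$

*The saddle point.* The first three derivatives of $f$ are bounded on $\{\Re v\ge-1,\ |\Im v|\le1\}$. For real $v$ we have $f''(v)=(1-q(v))/v^2\ge c/(1+v^2)$. Since $f'(0)\le0<f'(\lambda)$, there is a zero $v_0\in[0,\lambda]$ of $f'$, and $e^{f(v_0)}\ge1/(1+\lambda)$. Set
$$v_1=v_0+f'(0)\xi/f''(v_0)=v_0+\tilde O(n^{-0.4}),\qquad\Psi(v)=f(v)-f(\xi v).$$

*The contour.* For $|v|\le2Y$ we have $f(\xi v)=o(1)$. On the left semicircle in (13), $|T(v)|\le2^n$. On the right semicircle, $|T(v)-v^ne^{nf(v)}|\le2^n$ by the binomial theorem. So, with error at most $(C/Y)^n$, the right side of (13) is $\frac1{2\pi\mathrm i}\int_{-\mathrm iY}^{\mathrm iY}e^{n\Psi}dv$.

Move this path to the segment $\Re v=\Re v_1$, $|\Im v|\le Y$. The two horizontal connecting pieces contribute at most $(C/Y)^n$, because $\alpha\Re v=O(1)$ on them.

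*The central part.* Write $v=v_1+\mathrm iy$. For $|y|\le n^{-0.36}$, Taylor expansion gives
$$n\Psi(v)=nf(v_0)+a_1\xi+a_2\xi^2-\tfrac n2f''(v_0)y^2+o(1),$$
where
$$a_1=-nf'(0)v_0,\qquad a_2=-\tfrac n2\Big(f''(0)v_0^2+\frac{f'(0)^2}{f''(v_0)}\Big).$$
Both are real and $\tilde O(n)$.

*The rest of the segment.* For real $a,b$,
$$\big|e^{f(a+\mathrm ib)-f(a)}\big|^2=\frac{a^2+4q(a)\sin^2(b/2)}{a^2+b^2}\le1-\frac{cb^2}{1+a^2+b^2},$$
because $1-q(a)\big(\frac{\sin(b/2)}{b/2}\big)^2\ge c\min(1,a^2+b^2)$. So for $n^{-0.36}\le|y|\le2Y$,
$$\Re\big(\Psi(v)-\Psi(v_1)\big)\le-c\min(1,y^2/\lambda^2)+O(|\xi y|)+\tilde O(n^{-0.8})\le-n^{-0.73}.$$
This part is negligible.

The Gaussian integral now gives
$$E(\tau-1)=K\tau^{n-1}\exp\big(a_1/\tau+a_2/\tau^2+o(1)\big),\qquad K=\frac{e^{nf(v_0)}}{\sqrt{2\pi nf''(v_0)}}.$$
The errors $(C/Y)^n$ are absorbed because $K\ge e^{-O(n\log\log n)}$.

Finally, put $\mu=1+a_1/(n-1)$ and $\tau-1=u-\mu$. The terms of order $1/u$ cancel, and those beyond order $1/u^2$ total $\tilde O(n|u|^{-3})=o(1)$. ∎

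**Lemma 6.** *For real $|\sigma|\le3\sqrt n$ there is $A\ge n^{n/3}$ such that*
$$\big|F(-e^{-\sigma})-A\cos\big(n\arg(\sigma+\pi\mathrm i)-\pi\mu\big)\big|\le A/4.$$

*Proof.* Write $P(u)=E(u-\mu)=\sum_ip_iu^i$, and put
$$L(\zeta)=\sum_ip_i\,i!\,\zeta^{-i-1}=\frac1\zeta\int_0^\infty P(X/\zeta)e^{-X}dX.$$
We claim that for $0<|\zeta|\le5\sqrt n$,
$$L(\zeta)=(1+o(1))\,K\,(n-1)!\,\zeta^{-n}e^{\beta\zeta^2/n^2}.\tag{14}$$

For $X\ge n/3$, Lemma 5 applies, and $\beta\zeta^2/X^2=\tilde O(1)$. When $|X-n|\le n^{0.6}$, this quantity equals $\beta\zeta^2/n^2+o(1)$. Outside that interval, the density $X^{n-1}e^{-X}/(n-1)!$ has mass at most $e^{-cn^{0.2}}$.

For $X\le n/3$, the maximum principle gives $|P(X/\zeta)|\le K(n/(3|\zeta|))^{n-1}e^{\tilde O(1)}$. This is negligible, since $(n/3)^{n-1}/(n-1)!$ is exponentially small. So (14) holds.

We have $E(t)=\operatorname{Res}_{\zeta=0}L(\zeta)e^{(t+\mu)\zeta}$. Summing over $t$ and continuing analytically gives, for all $x\ne1$,
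$$F(x)=\operatorname{Res}_{\zeta=0}\frac{L(\zeta)e^{\mu\zeta}}{1-xe^\zeta}.$$
For $x=-e^{-\sigma}$, the other poles are $S=\sigma\pm\mathrm i\theta$ with $\theta=\pi,3\pi,\dots$. Choose $R\in[4\sqrt n,4\sqrt n+1]$ so that the circle $|\zeta|=R$ has distance at least $1/n$ from them. Then
$$F(-e^{-\sigma})=\sum_{|S|<R}L(S)e^{\mu S}+\frac1{2\pi\mathrm i}\oint_{|\zeta|=R}\frac{L(\zeta)e^{\mu\zeta}}{1+e^{\zeta-\sigma}}\,d\zeta.$$

Put $A=2K(n-1)!\,|\sigma+\pi\mathrm i|^{-n}e^{\mu\sigma+\beta\sigma^2/n^2}$. Then $A\ge n^{n/2}e^{-O(n\log\log n)}\ge n^{n/3}$. By (14):

- The integral is at most $A\,(0.76)^ne^{\tilde O(\sqrt n)}=o(A)$.
- The pair with $\theta=\pi$ contributes $A\cos(n\arg(\sigma+\pi\mathrm i)-\pi\mu)+o(A)$.
- A pair with $\theta\ge3\pi$ contributes at most
$$(1+o(1))A\Big(1-\frac{\theta^2-\pi^2}{R^2}\Big)^{n/2}e^{|\beta|\theta^2/n^2}\le(1+o(1))A\,e^{-(\theta^2-\pi^2)/33}.$$

The sum of $e^{-(\theta^2-\pi^2)/33}$ over $\theta=3\pi,5\pi,\dots$ is less than $0.1$. ∎

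### Proof of Theorem A when $\lambda\le\log^2n$

Let $J=\lfloor\sqrt n/2\rfloor$. For $t\ge k^{0.45}-1$, Lemma 5 gives
$$\log G(t)=\log K+(n-1)\log(t\pm\mu)+\beta/(t\pm\mu)^2+o(1),$$
with sign $+$ for $E$ and $-$ for $I$. For $k^{0.45}\le t\le J$ it follows that
$$\log\frac{G(t)^2}{G(t-1)G(t+1)}=(1+o(1))\frac n{t^2}\ge4-o(1)>\log16.$$
With Lemma 1(b), this shows that Lemma 2 applies at every non-initial index $t\le J$. The same formula gives
$$-\log y_J^-=\frac n{J+\mu}+o(1),\qquad\log y_J^+=\frac n{J-\mu}+o(1).$$

Put $\sigma_j=\pi\cot(\pi(j+\mu)/n)$, and define
$$y_j=\begin{cases}y_j^-,&1\le j\le J,\\ e^{-\sigma_j},&J<j<n-J,\\ y_{n-j}^+,&n-J\le j\le d-1.\end{cases}$$
These points are in increasing order within each range. They are also in order at the two junctions, since
$$\sigma_{J+1}=-\log y_J^--4+o(1),\qquad-\sigma_{n-J-1}=\log y_J^+-4+o(1).$$

It remains to check the signs.

- In the first range, $y_j\le e^{-\sqrt n}$, and Lemma 2 gives $(-1)^jF(-y_j)\ge\frac12E(1)y_j$. Apply (6).
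- In the second range, $|\sigma_j|\le3\sqrt n$ and the cosine in Lemma 6 equals $(-1)^j$. So $(-1)^jF(-y_j)\ge\frac34n^{n/3}>4^n$. Apply (5).
- In the third range, $y_j\ge e^{\sqrt n}$. By (1) and Lemma 2, $(-1)^jF(-y_j)\ge\frac12y_j^{-m}>4^ny_j^{-l}$. Apply (5).

This proves $(*)$ and completes the proof of Theorem A. ∎

## 6. Almost all matroids

Let $M$ be as in Theorem B, with $k\le n/2$, and put $\varepsilon=n^{-0.9}$. We use Edmonds' description
$$P(M)=\{x\in\Delta_{k,n}:x(Z)\le\operatorname{rk}Z\text{ for all }Z\},\qquad x(Z)=\sum_{i\in Z}x_i.$$
Let $E_M(t)$ count the lattice points of $tP(M)$. Let $I_M(t)$ count those that are interior relative to the hyperplane $\sum x_i=kt$.

**Lemma 7.** *(a) For each fixed $t$, both $E(t)$ and $E_M(t)$ equal $(t+1)^{n+o(n)}$.*

*(b) There is an absolute constant $t_0$ such that*
$$1-\frac{E_M(t)}{E(t)}=O(n^{-1.525})\quad(t\ge t_0),\qquad1-\frac{I_M(t)}{I(t)}=O(n^{-1.525})\quad(t\ge m).$$

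*Proof.* Let $D=\{0,1/t,\dots,1\}$ in the case of $E$, and $D=\{1/t,\dots,1-1/t\}$ in the case of $I$. Let $x$ be uniform on the slice $\{x\in D^n:\sum x_i=k\}$.

*Step 1: the slice has at least $c|D|^{n-1}/\sqrt n$ points.* This is trivial if $|D|=1$. Otherwise, a sum of $n$ independent uniform elements of $D$ is symmetric and unimodal about $n/2$, with variance between $n/36$ and $n/4$. By the Berry–Esseen theorem it lies in $[n/2-2\sqrt n,\,n/2-\sqrt n]$ with probability at least $c$. That interval contains $O(|D|\sqrt n)$ possible values, none more likely than $k$. This proves the claim.

Consequently, the law of $(x_1,\dots,x_{n-1})$ is at most $C\sqrt n$ times the uniform law on $D^{n-1}$.

For (a), write the lattice point $tx$ as an ordered sum of $t$ vertices of $\Delta_{k,n}$. This is always possible, and we choose the decomposition uniformly. By symmetry each summand is a uniform vertex, so $E_M(t)\ge(1-t\varepsilon)E(t)$. With Step 1, this proves (a).

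For (b), take $t_0\ge100$. Call $x$ *bad* if $tx$ is not counted by $E_M(t)$, respectively $I_M(t)$. For bad $x$ there is a dependent, nonspanning set $Z$ with $x(Z)\ge\operatorname{rk}Z$. Indeed, in the first case some $Z$ has $\operatorname{rk}Z<x(Z)\le\min(|Z|,k)$. In the second, some nonempty proper $Z$ has $\operatorname{rk}Z\le x(Z)<\min(|Z|,k)$.

*Step 2: nearly integral coordinates.* Let $W=\{i:x_i\notin[0.01,0.99]\}$. At most $4\%$ of $D$ lies outside this interval. By Step 1 and Chernoff's bound, $|W|\le n/10$ except with probability $e^{-cn}$. Given its size, $W$ is uniformly distributed.

A uniform set of size $w\le n/10$ is dependent with probability at most $2\varepsilon^3$. To see this, intersect three independently chosen uniform $k$-sets. With probability at least $1/2$ the intersection has at least $w$ elements, and then a random $w$-subset of it is uniform. If that subset is dependent, all three $k$-sets are nonbases.

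The same argument applies to the dual $M^*$. So, except with probability $O(\varepsilon^3)$, the set $W$ is independent in both $M$ and $M^*$.

*Step 3: rounding.* Let $X$ contain each $i$ independently with probability $x_i$. Let $g(x)$ be the probability that $X$ is dependent and nonspanning. This is a multilinear function of $x$.

Suppose $x$ is bad, with witness $Z$, and $W$ is independent in $M$ and $M^*$. The complement $Z^c$ is dependent in $M^*$, so neither $Z$ nor $Z^c$ lies in $W$. Hence the independent variables $|X\cap Z|$ and $|X\setminus Z|$ both have variance at least $0.0099$.

A centered sum $U$ of independent Bernoulli variables with variance $v$ has $\mathbb EU^4\le3v^2+v$. By Hölder's inequality,
$$\frac{v^{3/2}}{(\mathbb EU^4)^{1/2}}\le\mathbb E|U|=2\,\mathbb EU_+\le2\sqrt{v\Pr(U>0)}.$$
So $\Pr(U>0)\ge v/(12v+4)$, and the same bound holds for $\Pr(U<0)$.

With probability at least $c$ we therefore have both $|X\cap Z|>\operatorname{rk}Z$ and $|X\setminus Z|<k-\operatorname{rk}Z$. Such an $X$ is dependent and nonspanning. Thus $g(x)\ge c$.

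*Step 4: hypercontractivity.* At most a fraction $\varepsilon$ of the sets of any given size are both dependent and nonspanning. This follows by extending or shrinking a random set to a uniform $k$-set. So on $\{0,1\}^n$, the function $g$ is an indicator of density at most $\varepsilon$.

Let $\omega$ be uniform on $2D-1$. Its odd moments vanish, and $\mathbb E\omega^{2i}\le1.01/(2i+1)$ for $1\le i\le4$. In the case of $E$ this holds once $t_0$ is large. In the case of $I$ it holds by Jensen's inequality, since $2D-1$ is a contraction of the set of midpoints of $t-1$ equal subintervals of $[-1,1]$.

For $|b|\le1$, put $H=\frac12\big((1+b)^4+(1-b)^4\big)=1+6b^2+b^4$. Then
$$\mathbb E(1+b\omega)^9\le1+1.01\big(12b^2+25.2b^4+12b^6+b^8\big)\le1+1.01(H^2-1)\le H^{9/4}.$$
So linear interpolation is a contraction from $L^4(\{0,1\})$ to $L^9(D)$ on nonnegative functions. As in Bonami's argument [2], Minkowski's inequality extends this to $n$ variables. Hence the mean of $g^9$ on $D^n$ is at most $\varepsilon^{9/4}$.

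Finally, $g(x)\le2g(x_1,\dots,x_{n-1},\frac12)$, and $g(x_1,\dots,x_{n-1},\frac12)$ is the average of $g$ over the last coordinate in $D$. By Jensen's inequality and Step 1, the mean of $g^9$ on the slice is $O(\sqrt n\,\varepsilon^{9/4})$. By Steps 2 and 3 and Markov's inequality,
$$\Pr(x\text{ is bad})=O(\varepsilon^3+\sqrt n\,\varepsilon^{9/4})=O(n^{-1.525}).\qquad∎$$

### Proof of Theorem B

By Lemma 7(b), $I_M(m)>0$, so $\dim P(M)=n-1$. Write $h=\sum h_jx^j$ and $h_M=\sum h'_jx^j$. Stanley's monotonicity theorem [14] says that $h^*$-coefficients do not decrease under inclusion of lattice polytopes. So $\delta=h-h_M$ has nonnegative coefficients $\delta_j$.

We have $h_j=\sum_{i\le j}(-1)^i\binom niE(j-i)$, and similarly for $h'_j$. By Lemma 7(a), both equal $(j+1)^{n+o(n)}$ for fixed $j$. This gives positivity and strict log-concavity of $(h'_j)$ at the indices $j\le t_0$.

Now let $t_0<j\le d$. By Theorem A, $h$ is real-rooted, so its coefficients are positive and log-concave. Put $x=h_{j-1}/h_j$. The numbers $h_ix^i/h(x)$ form the distribution of a sum of $d$ independent Bernoulli variables, and $j$ is a mode. By Chebyshev's inequality, $h_jx^j\ge c\,h(x)/\sqrt n$. Hence
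$$\frac{\delta_j}{h_j}\le C\sqrt n\,\frac{\delta(x)}{h(x)}.\tag{15}$$

If $x>1$, then (1) and its analogue for $M$ express $\delta(x)/h(x)$ as a weighted average of the numbers $1-I_M(t)/I(t)$.

If $x<1$, it is the average of the numbers $1-E_M(t)/E(t)$ with weights $E(t)x^t$. Here
$$x\ge\frac{h_{t_0}}{h_{t_0+1}}=\Big(\frac{t_0+1}{t_0+2}\Big)^{n+o(n)},$$
so by Lemma 7(a) the indices $t<t_0$ carry exponentially small relative weight.

In both cases Lemma 7(b) gives $\delta(x)/h(x)=O(n^{-1.525})$. The case $x=1$ follows by continuity. By (15), $h'_j=(1-O(n^{-1.025}))h_j>0$.

Newton's inequalities give $h_j^2\ge(1+1/n)h_{j-1}h_{j+1}$. So for $t_0<j<d$,
$$(h'_j)^2\ge\big(1-O(n^{-1.025})\big)\Big(1+\frac1n\Big)h_{j-1}h_{j+1}>h'_{j-1}h'_{j+1}.\qquad∎$$
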